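\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\eop{\hfill$\Box$\par\vspace{.1in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{Wiman's conjecture for linear differential operators with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a linear differential operator of order at least $2$ with real rational coefficients, whose exponents at infinity are real and distinct on neither half of the real axis. It is proved that if $f$ is a real entire function of infinite order, then $f$ or $L[f]$ has infinitely many non-real zeros. The condition on $L$ is shown to be necessary whenever the differences of the exponents all have the same degree, and so for every operator of order $2$.\\
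Keywords: entire function, non-real zeros, linear differential polynomial. MSC 2020: 30D20, 30D35, 34M10.
\end{abstract}

\section{Introduction}

Wiman's conjecture asserts that a real entire function $f$ for which $ff''$ has only real zeros lies in the Laguerre-P\'olya class. It was proved for finite order by Sheil-Small \cite{SS}, and for infinite order by Bergweiler, Eremenko and Langley \cite{BEL}, following Levin and Ostrovskii \cite{LeO}. By \cite{BEL,La05}, if $f$ is real entire of infinite order then $ff^{(k)}$ has infinitely many non-real zeros for each $k\geq2$.

Langley \cite[p.108]{La09} asked what happens when $f^{(k)}$ is replaced by a linear differential polynomial with real constant coefficients. He settled the case $k=2$: the conclusion survives for $f''+\omega f$ if $\omega>0$, but not if $\omega<0$. The later extension to certain meromorphic $f$ in \cite{La21} concerns the same operator. The corresponding problem in which all zeros are counted, real or not, has been solved for rational coefficients (see \cite{FH,La18}).

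Here the question will be treated, for $f$ of infinite order, with arbitrary $k\geq2$ and
\begin{equation}\label{L}
L=D^k+a_{k-1}D^{k-1}+\dots+a_0,\qquad D=d/dz,
\end{equation}
where the $a_j$ are real rational functions. Say that $L$ has the \emph{Wiman property} if, for every real entire $f$ of infinite order, $f$ or $L[f]$ has infinitely many non-real zeros.

For some positive integer $p$, the equation $L[Y]=0$ has $k$ independent formal solutions $\exp(\int q_j)\,z^{\gamma_j}U_j$ at infinity \cite{PS,Wa}. Each $U_j$ is a polynomial in $\log z$ whose coefficients are formal series in $z^{-1/p}$, and each $q_j$ is a finite sum of terms $cz^s$ with $ps\in\mathbb Z$ and $s>-1$. The $q_j$ will be called the \emph{exponents} of $L$, and the degree of such a sum is the largest $s$ present. Powers of $z$ are taken to be positive on the positive axis. Call $L$ \emph{separated at $+\infty$} if its exponents are real on that axis and pairwise distinct. Separation at $-\infty$ is defined by changing $z$ to $-z$.

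\begin{thm}\label{thm1}
Suppose that $L$ is separated neither at $+\infty$ nor at $-\infty$. Let $f$ be a real meromorphic function in the plane with finitely many poles, such that $f$ and $L[f]$ have finitely many non-real zeros. Then $f$ has finite order.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $L$ is separated at $+\infty$ or at $-\infty$, and that the differences $q_i-q_j$, $i\neq j$, all have the same degree. Then there is a zero-free real entire function $f$ of infinite order such that $L[f]$ has finitely many non-real zeros.
\end{thm}

\begin{cor}
(i) For $k=2$, put $A=a_0-a_1'/2-a_1^2/4$. Then $L$ has the Wiman property if and only if $x^2A(x)$ is bounded below as $x\to\pm\infty$.\\
(ii) For $k\geq3$, the operator $D^k+A$ has the Wiman property for every real rational function $A$.\\
(iii) An operator (\ref{L}) with constant coefficients has the Wiman property if and only if its characteristic polynomial has a non-real or repeated root.
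\end{cor}

Indeed, in (i) separation at an end means that $x^2A(x)\to-\infty$ there. In (ii) either all the exponents vanish or their leading coefficients form a regular $k$-gon, and in (iii) the exponents are the characteristic roots. The only operators (\ref{L}) left undecided have $k\geq3$, are separated at an end, and have differences $q_i-q_j$ of unequal degrees. The part of Langley's question which concerns functions of finite order is not considered.

The proof of Theorem \ref{thm1} uses the Tsuji characteristic and the Levin-Ostrovskii factorisation, but does not assume the known cases of the theorem. Near the positive axis, $L[f]$ is written as a second order operator applied to a function $g$, which plays the part of $f^{(k-2)}$ in \cite{EH,La05}. An auxiliary function $G$ is then formed from $g$, generalising those of \cite{La09,SS}. The main obstacles are that $G$ exists only in a thin sector, and that $g$ may have infinitely many non-real zeros. They are overcome by using rescaling to find cross-cuts of the sector on which $G$ is controlled, and then computing an index on a bounded domain. Rescaling was applied to non-real zeros in \cite{BE}, and normal families of logarithmic derivatives were studied in \cite{BL,Cl,Sch}.

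\section{Preliminaries}

Write $z=x+iy$ and $\zeta=\xi+i\eta$. Let $H$ be the open upper half-plane and $B(a,r)$ the disc $|z-a|<r$. The letters $C,N$ denote positive constants, not always the same. Convergence of functions is locally uniform, and subsequences are taken without change of notation. The first two lemmas are known.

\begin{lem}[\cite{Do}]\label{domar}
If $s$ is subharmonic on $B(0,2r)$ and $s(\zeta)\leq M|\eta|^{-N}$, where $M>0$, then $s\leq C(r,N)M$ on $B(0,r)$.
\end{lem}

\begin{lem}[\cite{PZ,Za}]\label{zalc}
Let $(w_n)$ be a non-normal sequence of analytic functions on a domain, and let $\nu\in\{0,1\}$. Then there are points $\zeta_n$ in a compact subset, and $t_n\to0+$, such that a subsequence of $t_n^\nu w_n(\zeta_n+t_n\zeta)$ converges to a non-constant entire function.
\end{lem}

For $\nu=1$ this is the Pang-Zalcman lemma applied to the zero-free functions $1/w_n$.

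Next, recall the Levin-Ostrovskii factorisation \cite{BEL,LeO}. Suppose that a real meromorphic function $w$ has consecutive simple poles $0<s_1<s_2<\dots\to\infty$ with positive residues. Then $w$ has a zero $t_j\in(s_j,s_{j+1})$, and
$$\psi(z)=\prod_j\frac{1-z/t_j}{1-z/s_j}$$
maps $H$ into $H$. Thus $w=\phi\psi$, where $\phi$ is real, and is analytic and negative at each $s_j$. Similarly, if $f$ is real meromorphic with finitely many poles and non-real zeros, then $f'/f=\phi_0\psi_0$, where $\phi_0$ is real with finitely many poles, and $\psi_0\equiv1$ or $\psi_0(H)\subseteq H$. Schwarz' lemma gives
\begin{equation}\label{psi}
|\psi'/\psi|\leq 1/y,\qquad |\psi_0'/\psi_0|\leq1/y\qquad\hbox{on $H$.}
\end{equation}

The Tsuji characteristic \cite{GO,LeO} is $\mathfrak T=\mathfrak m+\mathfrak N$, where
$$\mathfrak m(r,w)=\frac1{2\pi}\int_{\arcsin(1/r)}^{\pi-\arcsin(1/r)}\frac{\log^+|w(r\sin\theta\, e^{i\theta})|}{r\sin^2\theta}\,d\theta$$
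and $\mathfrak N\geq0$ counts poles in $H$. For a linear differential operator $P$, write $P\langle w\rangle=P[F]/F$, where locally $F'/F=w$.

\begin{lem}\label{TC}
Let $L$ be as in (\ref{L}), with rational but not necessarily real coefficients. Let $(T,X)$ be either the Nevanlinna characteristic and $\C$, or the Tsuji characteristic and $H$. Suppose that $w$ is meromorphic in the plane with finitely many poles in $X$, and that $L\langle w\rangle$ has finitely many zeros in $X$. Then either $T(r,w)=O(\log r)$, or there is a meromorphic function $h$ with
\begin{equation}\label{hk}
L\langle w\rangle=h^k,\qquad w=h-\beta,\qquad \beta=\frac{a_{k-1}}k+\frac{k-1}2\,\frac{h'}h .
\end{equation}
In the second case the functions $e^{-\int\beta}(\int h)^j$, $0\leq j<k$, are local solutions of $L[Y]=0$.
\end{lem}
\textit{Proof.} Assume that the first alternative fails. Call a function small if its characteristic is $O(\log r+\log^+T(r,w))$ outside a set of finite measure. The Tumura-Clunie theorem gives $L\langle w\rangle=h^k$ with $h=w+\beta$ and $\beta$ small: see \cite[Theorem 3.9]{Hay} and, for the Tsuji characteristic, \cite{HY} and \cite[Lemma 7.1]{La24}.

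Put $Y_0=e^{-\int\beta}$ and $I=\int h$. For any entire $Q$,
$$L[Y_0\,Q(I)]=Y_0\sum_{j=0}^k b_jh^jQ^{(j)}(I),\qquad b_k=1,\quad b_{k-1}=a_{k-1}-k\beta+\binom k2\frac{h'}h.$$
The $b_j$ are polynomials in $\beta$, $h'/h$, the $a_i$ and their derivatives, and so are small. Taking $Q=\exp$ gives $\sum_{j<k}b_jh^j=0$. Since $h$ is not small, $b_j\equiv0$ for all $j<k$. \eop

\begin{lem}\label{const}
Let $P$ be a polynomial of degree $m\geq2$ and let $\Omega$ be entire. If $P(D)\langle\Omega\rangle\equiv0$ then $\Omega$ is constant and is a root of $P$. If $P(D)\langle\Omega\rangle$ has no zeros and $\Omega$ is non-constant, then the roots of $P$ are $\omega,\omega+\sigma,\dots,\omega+(m-1)\sigma$ with $\sigma\neq0$, and
$$\Omega=\omega+ce^{\sigma\zeta},\qquad P(D)\langle\Omega\rangle=c_P(\Omega-\omega)^m,$$
where $c_P$ is the leading coefficient of $P$.
\end{lem}
\textit{Proof.} A zero-free solution of $P(D)Y=0$ has exponential type, and so is a multiple of some $e^{\omega\zeta}$. This gives the first assertion. In the second, $\Omega$ cannot be a polynomial, so (\ref{hk}) holds with $h$ entire and zero-free. Then $e^{-\int\beta}$ is a zero-free solution, and hence $\beta=-\omega$ and $h'/h=\sigma$ are constant. The last part of Lemma \ref{TC} identifies the roots. \eop

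\section{A real second order factor}

Suppose that $L$ is not separated at $+\infty$. Since conjugation permutes the exponents, they may be labelled so that
$$q_1=\mu+i\lambda,\qquad q_2=\mu-i\lambda,$$
where $\mu,\lambda$ are real on the positive axis, and either $\lambda\equiv0$ or $\lambda(x)>0$ for large $x$. Let $S$ denote a sector $|z|>R$, $|\arg z|<\theta$, with $R$ large and $\theta$ small. Write $v^*(z)=\overline{v(\bar z)}$.

\begin{lem}\label{factor}
There are analytic functions $p_j=q_j+O(1/z)$ on $S$ such that
\begin{equation}\label{fac}
L=(D-p_1)\cdots(D-p_k)=\big((D-\mu_0)^2+A\big)M,\qquad M=(D-p_3)\cdots(D-p_k).
\end{equation}
Here $\mu_0=(p_1+p_2)/2$ and $A=d'-d^2$, where $d=(p_1-p_2)/2$. The functions $\mu_0$, $A$ and the coefficients of $M$ are real.
\end{lem}
\textit{Proof.} The space of formal solutions is a direct sum of spaces $\mathcal V_q$, one for each distinct exponent \cite[Ch.~3]{PS}. The substitution $\gamma:z\mapsto e^{2\pi ip}z$ preserves each $\mathcal V_q$. Conjugation maps $\mathcal V_q$ to $\mathcal V_{q^*}$ and transforms $\gamma$ into $\gamma^{-1}$.

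The dual of $\mathcal V_{q_1}+\mathcal V_{q_2}$ contains a plane invariant under both operations. If some eigenvector of $\gamma$ in the dual of $\mathcal V_{q_1}$ is independent of its conjugate, take their span. Otherwise $q_1=q_2$, and one may take the span of two independent eigenvectors or, if $\gamma$ is a single Jordan block, its unique invariant plane. Passing to the annihilator gives a basis $\widehat Y_j\in\mathcal V_{q_j}$ such that the span of $\widehat Y_j,\dots,\widehat Y_k$ is $\gamma$-invariant for every $j$, and is closed under conjugation for $j=3$.

By the asymptotic existence theorem \cite[Theorem 19.1]{Wa}, there is a linear map taking each element of each $\mathcal V_q$ to a solution on $S$ with that asymptotic expansion. After averaging with its reflection, this map commutes with conjugation. Let $Y_j$ be the image of $\widehat Y_j$, let $\mathcal W_j$ be the Wronskian of $Y_j,\dots,Y_k$, and put $\mathcal W_{k+1}=1$. By $\gamma$-invariance, the expansion of $\mathcal W_j$ contains no logarithms. Hence the logarithmic derivatives $p_j$ of $\mathcal W_j/\mathcal W_{j+1}$ have the stated form, and they give the usual factorisation of $L$. The kernel of $M$ is closed under conjugation, so $M$ and the left factor are real. \eop

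\begin{lem}\label{lemv}
There is a solution $v$ of $v''+Av=0$ on $S$, with $J=v'v^*-v(v^*)'\neq0$, such that on $S\cap H$
\begin{equation}\label{kappa}
E=|v^*|^2-|v|^2>0,\qquad |\kappa|+\frac{|J|}E\leq C\Big(|\lambda|+\frac1y\Big),\qquad\hbox{where }\ \kappa=\frac1E\frac{\partial E}{\partial z}.
\end{equation}
\end{lem}
\textit{Proof.} For any choice of $v$,
\begin{equation}\label{kernel}
E=Y(z),\quad \frac{\partial E}{\partial z}=Y'(z),\qquad\hbox{where }\ Y''+AY=0,\quad Y(\bar z)=0,\quad Y'(\bar z)=-J.
\end{equation}
If $\lambda\equiv0$ then $A=O(z^{-2})$. Choose $v$ with $J=i$. Then $E=2y(1+O(\theta^2))$ and $\partial E/\partial z=O(1)$, which give (\ref{kappa}).

If $\lambda\not\equiv0$, take $v^*=\exp(-\int d)$ and $Z=v/v^*$. Then $|Z|=1$ on the real axis and $Z'/Z=2i\lambda+O(1/z)$, so $|Z|\leq e^{-|\lambda|y}$. Both $\kappa$ and $J/E$ are $O(|\lambda|/(1-|Z|^2))$, and (\ref{kappa}) follows again. \eop

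\section{Rescaling the logarithmic derivative}

Until the end of Section \ref{finish}, assume that $L$ and $f$ satisfy the hypotheses of Theorem \ref{thm1}, but that $f$ has infinite order. Put $\Phi=L[f]/f$. At large points of $H$, the function $f'/f$ is analytic and $\Phi\neq0$. The large poles of $f'/f$ are real and have positive integer residues.

\begin{lem}\label{tsuji}
$\mathfrak T(r,f'/f)=O(\log r)$ as $r\to\infty$.
\end{lem}
\textit{Proof.} If not, then (\ref{hk}) holds with $w=f'/f$, and $h$ is real because $h'/h=\Phi'/(k\Phi)$. At a large zero of $h$ the residue of $w$ would be negative. A large pole of $h$ would be a zero of $f$, of multiplicity $n$ say, and comparing coefficients in $\Phi=h^k$ would give
$$0\neq\big(n-(k-1)/2\big)^k=n(n-1)\cdots(n-k+1).$$
This is false for $n<k$, and also for $n\geq k$ by the arithmetic-geometric mean inequality.

Thus $h=R_0e^Q$, with $R_0$ real rational and $Q$ real entire. Solutions of $L[Y]=0$ have finite order in sectors, and $e^{-\int\beta}$ is one of them, so $Q$ is a polynomial. It is non-constant, since $f$ has infinite order. Lemma \ref{TC} now provides solutions with logarithmic derivatives $-\beta+jQ'+O(1/x)$ on the positive axis, for $0\leq j<k$. The exponents therefore have $k$ distinct real parts, and $L$ is separated at $+\infty$, a contradiction. \eop

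Two settings will be treated together, one close to the positive axis and one away from $\R$.

\smallskip\noindent
(I) Let $\mu,\lambda$ be as in Section 3 and let $\Lambda=|\lambda|$. A sequence $z_n=x_n+iy_n\in H$ is \emph{admissible} if $x_n\to+\infty$ and $y_n/x_n\to0$.

\smallskip\noindent
(II) Let $\mu=-a_{k-1}/k$ and $\Lambda=\max|q_i-q_j|$. A sequence $z_n\to\infty$ is \emph{admissible} if $\liminf y_n/|z_n|>0$.

\smallskip\noindent
In either setting write
$$w=\frac{f'}f-\mu,\qquad \delta=\frac1{\Lambda+1/y},\qquad V=\log^+(\delta|w|).$$
A quantity bounded along every admissible sequence is bounded at the large points of some sector $0<\arg z<\theta$ in (I), and of every sector $\theta<\arg z<\pi-\theta$ in (II). The uniform estimates below refer to these sectors.

Let $(z_n)$ be admissible, let $\rho_n>0$, and set
\begin{equation}\label{wn}
w_n(\zeta)=\frac{w(z_n+\zeta/\rho_n)}{\rho_n},\qquad N_n=\prod_{j=1}^k\max\{\rho_n,|q_j(z_n)-\mu(z_n)|\}.
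\end{equation}
Then $\Phi(z_n+\zeta/\rho_n)/N_n=P_n\langle w_n\rangle$, where $P_n$ is the operator $N_n^{-1}e^{-\int\mu}Le^{\int\mu}$ written in the variable $\zeta$.

Suppose that $\Lambda(z_n)=O(\rho_n)$ and $\rho_n|z_n|\to\infty$. Along a subsequence, the coefficients of $P_n$ then tend to constants, uniformly for $|\zeta|=o(\rho_n|z_n|)$. The limit is an operator $P(D)\neq0$, and the roots of $P$ are the finite limits of $(q_j-\mu)(z_n)/\rho_n$. In (I) this follows from (\ref{fac}), and in (II) from the Newton polygon relation between coefficients and exponents \cite[Ch.~3]{PS}. In particular:
\begin{itemize}
\item if $\Lambda(z_n)=o(\rho_n)$, then $P$ has a multiple root at $0$;
\item if $\rho_n=\Lambda(z_n)$, then $P$ has at least two distinct roots, which in (I) include $\pm i$.
\end{itemize}
By Hurwitz' theorem, a finite limit of $P_n\langle w_n\rangle$ on a domain corresponding to part of $H$ is zero-free or identically zero.

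\begin{lem}\label{normal}
If $\rho_n=1/\delta(z_n)$, then $(w_n)$ is normal on $B(0,1/2)$. Moreover,
\begin{equation}\label{weak}
V(z')\leq C\big(V(z)+1+\Lambda(z)|z'-z|\big)\qquad\hbox{for }|z'-z|\leq y/8 .
\end{equation}
\end{lem}
\textit{Proof.} If normality fails, Lemma \ref{zalc} with $\nu=1$ gives a rescaling (\ref{wn}) with $\Lambda=o(\rho_n)$ and a non-constant entire limit. Since $P$ then has a multiple root, this contradicts Lemma \ref{const}.

The second part follows an argument familiar from the study of bounded spherical derivatives (cf.\ \cite{CH}). Put $t=|z'-z|$ and $\widetilde w=\delta(z)w$, and note that $\delta$ varies by a bounded factor on $B(z,y/2)$. If $|\widetilde w|>1$ on $B(z,2t)$, use Harnack's inequality. Otherwise, assuming $|\widetilde w(z')|>1$, let $z''$ be a nearest point to $z'$ with $|\widetilde w(z'')|=1$. Then $|z'-z''|\leq3t$. Harnack's inequality and the first part give
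$$\log|\widetilde w(z')|\leq2|z'-z''|\,|\widetilde w'(z'')|\leq Ct/\delta(z),$$
as required. \eop

Two consequences will be needed. Iteration of (\ref{weak}) yields
\begin{equation}\label{iter}
V(x_n+y_n\zeta)\leq CM_n\eta^{-N},
\end{equation}
with $M_n=V(z_n)+1+\Lambda(z_n)y_n$, on each bounded subset of $H$ in (I) and each compact subset in (II). Also, if $\rho_n=\Lambda(z_n)$ and $\rho_ny_n$ is bounded away from $0$, then
\begin{equation}\label{Phi}
|\Phi(z_n)|/N_n\leq Ce^{kV(z_n)}.
\end{equation}
Indeed, either $w_n$ has a finite limit near $0$, or $1/w_n\to0$, in which case $w_n^{(j)}=o(w_n^{j+1})$ for $j\geq1$.

In (I), factorise $w=\phi\psi$ on $S$ as in Section 2, with $\phi$ analytic. If $w$ has finitely many poles in $S$, increase $R$ and take $\psi\equiv1$. Write
$$W_n(\zeta)=\delta(z_n)w(x_n+y_n\zeta)=\phi_n(\zeta)\psi_n(\zeta),\qquad \psi_n(\zeta)=\frac{\psi(x_n+y_n\zeta)}{|\psi(z_n)|}.$$

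\begin{lem}\label{bdry}
In (I), suppose that (\ref{iter}) holds on bounded subsets of $H$ for some $M_n\geq1$.\\
(a) On bounded subsets of $\C$, $\log|\phi_n|\leq CM_n$.\\
(b) If $M_n=1$ then, along a subsequence, $\phi_n\to\phi_\infty$ on $\C$ and $\psi_n\to\psi_\infty$ on $H$. The limit $W=\phi_\infty\psi_\infty$ satisfies $\Im W\leq C\eta$ on bounded subsets of $H$.\\
(c) If in addition $\Lambda(z_n)y_n\to a<\infty$, then positive multiples of $(fe^{-\int\mu})(x_n+y_n\zeta)$ converge to a real entire function $F\not\equiv0$ with only real zeros, and $F'/F=(1+a)W$. Let $P$ correspond to $\rho_n=1/y_n$. Then either $P(D)F$ has only real zeros, or $P(D)F\equiv0$ and $\Im W\leq0$ on $H$.
\end{lem}
\textit{Proof.} By (\ref{psi}), $|\log|\psi_n||\leq C+|\log\eta|$ on bounded subsets of $H$. Since $\phi_n$ is real, Lemma \ref{domar} gives (a), and the convergence in (b) follows.

In (b), extend $(\Im W_n)^+$ from $H$ by $0$. The extension is continuous and subharmonic, because $W_n$ is real and has positive residues. It is at most $C/|\eta|$, and so is locally uniformly bounded by Lemma \ref{domar}. Harmonic measure in a half-disc now gives $\Im W_n\leq C\eta$.

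In (c), normalise the functions $F_n$ in question by $|F_n(i)|=1$. They are locally bounded on $H$, and $\partial\log|F_n|/\partial\eta\geq-C\eta$, so they are locally bounded on $\C$. Hurwitz' theorem locates the zeros of $F$ and $P(D)F$. If $P(D)F\equiv0$ then $F$ has exponential type, and Hadamard's factorisation gives $\Im(F'/F)\leq0$ on $H$. \eop

\section{A Harnack inequality}

The hypothesis on $L$ allows the last term of (\ref{weak}) to be removed.

\begin{prop}\label{harn}
In both settings,
\begin{equation}\label{strong}
V(z')\leq C(V(z)+1)\qquad\hbox{for }|z'-z|\leq y/8.
\end{equation}
\end{prop}

Call an admissible sequence \emph{deep} if $T_n=\Lambda(z_n)y_n\to\infty$. For a deep sequence and $\rho_n=\Lambda(z_n)$, the $w_n$ are normal in the plane by Lemma \ref{normal}. Call the sequence \emph{exponential} if they converge to a non-constant entire function. By Lemma \ref{const} this function is $\Omega=\omega+ce^{\sigma\zeta}$, and the $m$ roots of $P$ are in arithmetic progression.

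\begin{lem}\label{noexp}
If a setting has no exponential sequences, then (\ref{strong}) holds in it.
\end{lem}
\textit{Proof.} By (\ref{weak}) and Harnack's inequality, it is enough to show that $w(x_n+y_n\zeta)/\Lambda(z_n)$ is normal on $H$ for each deep sequence. If it is not, then $w(z_n'+t_n\zeta)/\Lambda(z_n')$ tends to a non-constant entire function $\Omega_1$, where $(z_n')$ is deep and $t_n=o(y_n)$.

Lemma \ref{normal} excludes $t_n\Lambda(z_n')\to0$, and a finite positive limit would make $(z_n')$ exponential. Hence $t_n\Lambda(z_n')\to\infty$. With $\rho_n=\Lambda(z_n')$, the terms of $\Phi/N_n$ involving derivatives of $w$ then tend to $0$, so $P(\Omega_1)$ has no zeros. As $P$ has two distinct roots, this contradicts Picard's theorem. \eop

\begin{lem}\label{persist}
Let $(z_n)$ be exponential. Then, along a subsequence,
$$U_n(\zeta)=T_n^{-1}\log|\Phi(x_n+y_n\zeta)/N_n|$$
converges on $H$ to a non-constant harmonic function $U$ with $U(i)=0$, and
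\begin{equation}\label{VU}
V(x_n+y_n\zeta)\geq(U(\zeta)/k-o(1))T_n
\end{equation}
on compact sets. Suppose further that the setting is (I), or is (II) with $\Lambda$ tending to a positive constant. Then $U=\Re(m\sigma(\zeta-i))$, and each zero of $U$ is a limit of points $\zeta_n$ for which $V(x_n+y_n\zeta_n)$ is bounded.
\end{lem}
\textit{Proof.} By (\ref{iter}) and (\ref{Phi}) the $U_n$ are locally bounded above, and $U_n(i)\to0$. This gives convergence, and (\ref{VU}) follows from (\ref{Phi}). The analytic function $\tau=2\,\partial U/\partial\zeta$ is the limit of $(\Phi'/\Phi)(x_n+y_n\zeta)/\rho_n$, so $\tau(i)=m\sigma\neq0$.

Under the further hypothesis, the same $P$ results from rescaling with $\rho_n$ and $N_n$ about any points $x_n+y_n\zeta_n$, with $\zeta_n$ in a compact subset of $H$. Let $\gamma_n$ be the level curve of $U_n$ through $i$. A finite limit $\Omega_1$ obtained by rescaling about points of $\gamma_n$ satisfies
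$$|P(D)\langle\Omega_1\rangle(0)|=|P(D)\langle\Omega\rangle(0)|.$$
By Lemma \ref{const}, $|\Omega_1(0)|<C_0$ for a constant $C_0$ depending only on $P$ and $\Omega$. Thus, within a given compact set and for large $n$, the function $|w|/\rho_n$ omits the value $C_0$ on $\gamma_n$. It therefore stays below $C_0$ on the arc through $i$.

Rescaling about points of this arc and applying Lemma \ref{const} again shows that $\tau$ takes only the values $0,\pm m\sigma$ on the arc $U=0$ through $i$. Hence $\tau\equiv m\sigma$, and the $\gamma_n$ converge to the whole line $U=0$ in $H$. \eop

\noindent\textit{Proof of Proposition \ref{harn}.} It suffices to exclude exponential sequences. Consider first such a sequence in (I). The roots of $P$ include $\pm i$, so $\sigma$ is purely imaginary and $U=\pm b(1-\eta)$ with $b>0$.

\smallskip
\textit{Case 1: $U=b(1-\eta)$.} Apply (\ref{weak}) and Lemma \ref{bdry}(a), starting from the points provided by Lemma \ref{persist}. For fixed $X>0$ and large $n$, this gives $\log|\phi_n|\leq o(T_n)$ on the horizontal sides of the rectangle $|\xi|\leq X$, $|\eta|\leq1$. It also gives $\log|\phi_n|\leq CT_n$ on the vertical sides, with $C$ independent of $X$. Since $X$ is arbitrary, the two constants theorem yields $\log|\phi_n(i/2)|\leq o(T_n)$, contrary to (\ref{VU}).

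\smallskip
\textit{Case 2: $U=b(\eta-1)$.} Here $\Im\sigma<0$, so $\omega$ is the highest root and $\Im\omega\geq1$. Fix $0<\varepsilon<\min\{1,|\sigma|\}$. There is $K\geq1$ such that, for large $n$, no point of the rectangle
$$Q_n=\{|\xi|\leq1,\ K/T_n\leq\eta\leq1\}$$
has both $|\Phi|/N_n\leq1/K$ and $|w/\rho_n-\omega|=\varepsilon$ at $x_n+y_n\zeta$. Otherwise a deep sequence would give a limit $\Omega_1$ with $P(D)\langle\Omega_1\rangle\equiv0$ and $|\Omega_1(0)-\omega|=\varepsilon$, against Lemma \ref{const}.

Now $\Omega(-it)\to\omega$ as $t\to+\infty$, and $U_n$ increases along $[i/2,i]$. Hence $|w/\rho_n-\omega|<\varepsilon$ at $\zeta=i/2$, and so throughout the component $X_n$ of $\{\zeta\in Q_n:U_n<-b/4\}$ which contains $i/2$.

This component meets the lower side of $Q_n$ for large $n$. If not, let $s_n=-b/4-U_n$ on $X_n$ and $s_n=0$ elsewhere on $Q_n$. Then $s_n$ is subharmonic and vanishes on the lower side. By Lemma \ref{bdry}(a), (\ref{psi}) and (\ref{Phi}), $U_n\leq C$ on $Q_n$. The harmonic function with the boundary values of $s_n$ thus lies between $0$ and $C-U_n$, and so is bounded at $i/2$. By the boundary Harnack inequality it is at most $C\eta$ at $i\eta$, for $\eta\leq1/2$. But $s_n(i\eta)\to b(3/4-\eta)$, which is impossible for small $\eta$.

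Apply Lemma \ref{bdry}(c) at points of $X_n$ on the lower side, where $\Lambda y\to K$ and $V$ is bounded. Since $\Phi/N_n\to0$ at these points, its second alternative holds. This contradicts $\Im w/\rho_n\geq1-\varepsilon$, and (\ref{strong}) is proved in (I).

\smallskip
Now take an exponential sequence in (II). Write $q_j-\mu=(c_j+o(1))z^s$, where $s>-1$ is the largest degree of the differences of exponents. The $c_j$ are distinct, are in arithmetic progression and have sum $0$. Their set is invariant under conjugation and under multiplication by $e^{2\pi is}$. So $2s$ is an integer, and the $c_j$ are all real or all purely imaginary. If they were real, $L$ would be separated at $+\infty$. Hence they are imaginary, and $s\neq-1/2$ since $L$ is not separated at $-\infty$.

Since $U$ is positive somewhere, (\ref{VU}) gives $\log|f'/f|\geq c\,y_n^{s+1}$, with $c>0$, on a disc whose radius and distances from $0$ and $\R$ are comparable to $y_n$. Thus $\mathfrak m(r,f'/f)\geq c'r^s$ for a sequence $r\to\infty$, with $c'>0$, and Lemma \ref{tsuji} forces $s=0$.

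Lemma \ref{persist} now gives $U=\pm b(1-\eta)$. For each fixed $\xi$, the function $V$ is therefore bounded at points corresponding to $\zeta_n\to\xi+i$, but is at least a positive multiple of $y_n$ at distance $y_n/16$ from them. For large $\xi$ these points lie in the sector where (\ref{strong}) holds for (I). This is a contradiction, because the two functions $V$ differ there by $O(\log y_n)$. \eop

\section{Cross-cuts of a sector}

Everything proved in (I) has a counterpart near the negative axis, obtained by changing $z$ to $-z$.

\begin{lem}\label{huge}
For each $\varepsilon>0$, $\log|f'(z)/f(z)|/\log|z|\to+\infty$ as $z\to\infty$ in $\varepsilon\leq\arg z\leq\pi-\varepsilon$.
\end{lem}
\textit{Proof.} Suppose that $\log^+|f'/f|=O(\log r)$ at points of this sector whose moduli $r$ tend to infinity. Repeated use of (\ref{strong}) gives
$$\log^+|f'(z)/f(z)|\leq C(r/y)^N\log r\qquad\hbox{for }z\in H,\ r/2\leq|z|\leq2r.$$
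By (\ref{psi}) the same estimate holds for $\phi_0$. Lemma \ref{domar} then gives $\log^+M(r,\phi_0)=O(\log r)$ for these $r$, so $\phi_0$ is rational. Hence $|f'/f|\leq|z|^N/|y|$ for large $z$. Integration gives $\log|f|\leq|z|^N(1+\log^+(1/|y|))$, and so $f$ has finite order, contrary to assumption. \eop

From now on the notation is that of (I). Fix $\theta_0>0$ such that the preceding estimates hold for large $z$ with $0<\arg z<2\theta_0$, and likewise near the negative axis. Let $\Sigma=\{|z|>R,\ 0<\arg z\leq\theta_0\}$. Using (\ref{fac}), define on $S$
$$g=M[f],\qquad u=\frac{g'}g-\mu_0,\qquad \Psi=u'+u^2+A=\frac{L[f]}g.$$
Call a point of $\Sigma$ \emph{good} if
\begin{equation}\label{good}
\Big|\frac uw-1\Big|\leq\frac1{10},\qquad\Big|\frac\Psi{w^2}-1\Big|\leq\frac1{10},\qquad|\kappa|+\frac{|J|}E\leq\frac{|w|}{10}.
\end{equation}

\begin{lem}\label{lemgood}
Suppose that $\alpha\in(0,\pi)$ is not the argument of the leading coefficient of any $q_j-\mu$, and let $K$ be large enough. Then a large point $z\in\Sigma$ is good if $\arg z=\theta_0$, or if $\delta|w|\geq K$ and $|\arg(z^2w)-\alpha|\leq1/K$.
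\end{lem}
\textit{Proof.} Take a sequence $z_n\to\infty$ of such points, with $K\to\infty$, and put $\rho_n=|w(z_n)|$. Then $\rho_n\delta(z_n)\to\infty$, so (\ref{kappa}) gives the last inequality of (\ref{good}).

By (\ref{strong}), applied with the two points in either order, $\log(\delta(z_n)|w|)$ is positive and harmonic on $B(z_n,y_n/10)$. Hence $w'/w=O(V(z_n)/y_n)=o(\rho_n)$ on $B(z_n,y_n/20)$. Thus $w_n$ tends to a constant $c$ of modulus $1$.

The rescaled operators $M$ tend to $P_1(D)$, where the roots of $P_1$ are the finite limits of $(q_j-\mu)(z_n)/\rho_n$ with $j\geq3$. If $\arg z_n$ stays away from $0$, these roots all vanish, by Lemma \ref{huge}. If $\arg z_n\to0$, then $c=e^{i\alpha}$. In both cases $P_1(c)\neq0$, so the rescaled and normalised functions $g/f$ tend to a non-zero constant. It follows that $u\sim w$ and $u'=o(w^2)$ at $z_n$, while $A=o(w^2)$. \eop

\begin{lem}\label{cuts}
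After changing $z$ to $-z$ if necessary, there exist $\alpha\in(0,\pi)$, $K>0$ and disjoint simple analytic arcs $\Gamma_n\subseteq\Sigma$, consisting of good points, whose distances from $0$ tend to infinity. Each $\Gamma_n$ meets the ray $\arg z=\theta_0$ precisely at its initial point. The terminal points $z_n$ are admissible, and $\delta(z_n)w(z_n)\to Ke^{i\alpha}$.
\end{lem}
\textit{Proof.} Write $w_+=w$, and let $w_-=f'/f-\mu_-$ be its counterpart for the negative axis. Both are defined near the large points of the imaginary axis. There $\ell=\log(w_+/w_-)$ tends to $0$ faster than any power of $|z|$, by Lemma \ref{huge}. Set
$$e(z)=\frac1{2\pi}\int_{|t|\geq R}\frac{\ell(it)}{it-z}\,dt,\qquad \chi=z^2w_\pm\exp(e(z))\quad\hbox{for }\pm x>0.$$
The function $e$ is real on $\R$ and tends to $0$ at infinity. Its boundary value from the left exceeds that from the right by $\ell$. Hence $\chi$ extends to a real meromorphic function on $|z|>R$.

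Choose $\alpha$ so that $\alpha$ and $\pi-\alpha$ are allowed in Lemma \ref{lemgood} on both sides, and so that the open ray $\arg\chi=\alpha$ contains no critical value of $\chi$. Choose $K$ accordingly. The components of the pre-image of this ray in $H\cap\{|z|>2R\}$ are arcs on which $\chi$ is injective, and only finitely many of them meet any bounded set.

By Lemma \ref{huge}, $y|\chi'(iy)/\chi(iy)|$ is unbounded. Bloch's theorem, applied to $\log\chi$ on $B(iy,y/2)$, then gives arbitrarily many points of such a disc at which $\chi$ takes one and the same value on the ray. Thus infinitely many of the arcs meet these discs.

Discard finitely many arcs, and follow each remaining one from such a disc in the direction of decreasing $|\chi|$. Since $\chi$ is real on $\R$, the arc tends to a zero of $\chi$ or to infinity. In either case $y|\chi/z^2|\to0$. By Lemma \ref{huge}, and because $\delta\leq y$, the arc has a first point in $\Sigma$ or its mirror image at which $\delta|w|=K$. Reflection in the imaginary axis interchanges the two sides and replaces $\alpha$ by $\pi-\alpha$, so it may be assumed that infinitely many of these points $z_n$ lie in $\Sigma$.

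Let $\Gamma_n$ run to $z_n$ from the last preceding point with $\arg z=\theta_0$. Its points are good by Lemma \ref{lemgood}, and $\arg z_n\to0$ by Lemma \ref{huge}. \eop

By (\ref{strong}), Lemma \ref{bdry}(b) applies to this sequence $(z_n)$. Its limit satisfies
\begin{equation}\label{pos}
\Im W(i)=K\sin\alpha>0.
\end{equation}

\begin{lem}\label{shallow}
The sequence $\Lambda(z_n)y_n$ is bounded, and $\phi$ has infinitely many zeros in $S$, tending to infinity.
\end{lem}
\textit{Proof.} Suppose that a subsequence is deep. Then $\Phi(x_n+y_n\zeta)/N_n\to P(W)$ on $H$, where $P$ corresponds to $\rho_n=\Lambda(z_n)$. By (\ref{pos}) and Lemma \ref{bdry}(b), $W$ is non-constant, so it omits $\pm i$ and $\infty$.

Let $X$ be a component of $\{\Im W>0\}$ in $H$. The functions $\Im W$ and $\log|(W+i)/(W-i)|$ are positive and harmonic on $X$. By Lemma \ref{bdry}(b), both tend to $0$ at every finite boundary point. Extended by $0$ they are non-constant, continuous and subharmonic in the plane, so each tends to $+\infty$ along some path. Hence $W$ has both $\infty$ and $i$ as asymptotic values at the boundary point $\infty$ of $H$. This contradicts Lindel\"of's theorem, by which a function omitting three values has at most one asymptotic value at a boundary point \cite{LV}.

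Thus Lemma \ref{bdry}(c) applies. Passing to the limit shows that (\ref{strong}) holds throughout $H$ for
$$V_\infty=\log^+\frac{|F'/F|}{a+1/\eta}.$$
With (\ref{psi}) this gives $\log|\phi_\infty|\leq C((1+|\zeta|^2)/|\eta|)^N$, so $\phi_\infty$ has finite order by Lemma \ref{domar}.

Suppose that $\phi$ has no large zeros. Then $\phi_\infty=\pm e^Q$ with $Q$ a real polynomial. If $Q$ were non-constant, $|\phi_\infty|$ would grow at least exponentially on one ray in $H$ and decay at least exponentially on another. This is incompatible with (\ref{strong}) for $V_\infty$, so $\phi_\infty$ is a real constant. Unless $\psi\equiv1$ this constant is negative, because $\phi$ is negative at the poles of $\psi$. In either case $\Im W\leq0$, contrary to (\ref{pos}). \eop

\section{Proof of Theorem \ref{thm1}}\label{finish}

With $v$ as in Lemma \ref{lemv}, define on $S$
$$Z=\frac v{v^*},\qquad G=\frac{vu-v'}{v^*u-(v^*)'}.$$
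Then $|Z|=|G|=1$ on the real axis and $|Z|<1$ on $S\cap H$, while $G=Z$ precisely at the zeros of $g$. Direct calculation gives
\begin{equation}\label{Gid}
\frac{G'}{Z'}=\frac\Psi{(u-(v^*)'/v^*)^2},\qquad\left|\frac{G-Z}{1-\overline ZG}\right|=\frac{|J|}{E|u-\kappa|},
\end{equation}
and
\begin{equation}\label{Theta}
\Theta:=\frac{G'\,(1-|Z|^2)}{(G-Z)(1-\overline ZG)}=-\frac\Psi{u-\kappa}=-\frac{L[f]}{g'-(\mu_0+\kappa)g},
\end{equation}
the formulas involving $\kappa$ being valid on $S\cap H$.

By (\ref{Gid}), $u\neq\kappa$ wherever $|G|\leq1$ in $S\cap H$. On that set $\Theta$ is therefore continuous and non-zero, except at multiple zeros $z_0$ of $g$. These are double, since $L[f]\neq0$, and near them $\Theta\sim c/(z-z_0)$ with $c\neq0$. Thus every singularity of $\Theta$ has negative index. It is this which makes a count of the non-real zeros of $g$ unnecessary. At good points, (\ref{good}) gives
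\begin{equation}\label{ongood}
E|u-\kappa|\geq8|J|,\qquad|G|<1,\qquad\Re(-\Theta/w)>0.
\end{equation}

\textit{Step 1: extending the arcs to the real axis.} Let $F$ be the limit associated with $(z_n)$. By (\ref{pos}) and Lemma \ref{bdry}(c), $P(D)F$ has only real zeros. Constant multiples of $(ge^{-\int\mu})(x_n+y_n\zeta)$ converge to an entire function $g_\infty$ with $g_\infty''+a^2g_\infty=P(D)F$. Since $z_n$ is good, $y_n^2\Psi(z_n)$ is bounded, so $g_\infty(i)\neq0$.

Choose $\xi_0\in\R$ such that $F$, $F'$, $g_\infty$ and $P(D)F$ have no zeros on the segment $[i,\xi_0]$. Let $I_n$ be its image under $z=x_n+y_n\zeta$. For large $n$:
\begin{itemize}
\item[(A)] $w$ is finite and non-zero on $I_n$, and the variation of $\arg w$ there is at most $C$;
\item[(B)] there are at most $C$ points of $I_n$ with $|G|=1$;
\item[(C)] the variation of $\arg\Theta$ on $\{z\in I_n:|G|<1\}$ is at most $C$.
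\end{itemize}
Here (A) holds because $y_nw\to F'/F$. For (B) and (C), consider $X_n=E(u-\kappa)/|J|$ as a function of a linear parameter on $[i,\xi_0]$. Since $y_nu\to g_\infty'/g_\infty$ and $y_n^2A\to a^2$, (\ref{kernel}) shows that $X_n$ extends analytically, and converges, on a fixed complex neighbourhood of the parameter interval. The same is then true of $|X_n|^2-1$, whose limit is non-zero at $\zeta=i$ by (\ref{ongood}). Hurwitz' theorem and (\ref{Gid}) give (B). Finally, $\arg\Theta=\arg(-\Psi)-\arg X_n$. Here $y_n^2\Psi$ has a zero-free limit on the segment, $X_n$ has bounded derivative, and $|X_n|>1$ where $|G|<1$. This gives (C).

Shorten $\Gamma_n$ and $I_n$ so that they meet only at the last point of $I_n$ which lies on $\Gamma_n$. Their union is then a simple arc from the ray $\arg z=\theta_0$ to the real axis.

\smallskip
\textit{Step 2: a large change of argument.} Fix a large $n_0$. For $n$ much larger, let $\Delta_n$ be the Jordan domain bounded by a real interval, $I_n$, $\Gamma_n$, a segment of the ray, $\Gamma_{n_0}$ and $I_{n_0}$. Let $\sigma_n$ be the part of its positively oriented boundary made up of $\Gamma_n$, the segment of the ray and $\Gamma_{n_0}$. All points of $\sigma_n$ are good.

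The change in $\arg\phi$ along $\partial\Delta_n\cap H$ is $\pi$ times the number of zeros of $\phi$ in the domain formed by $\Delta_n$, its reflection and the real interval. This number tends to infinity, by Lemmas \ref{huge} and \ref{shallow}. Since $\arg\psi$ is bounded, (A) and (\ref{ongood}) show that the change in $\arg\Theta$ along $\sigma_n$ tends to $+\infty$. The tangent turns through a bounded net angle along $\sigma_n$, because the rest of the Jordan curve $\partial\Delta_n$ consists of three line segments. Therefore
\begin{equation}\label{big}
\int_{\sigma_n}d\arg(\Theta\,dz)\to+\infty,
\end{equation}
where such integrals include the exterior angles at corners.

\smallskip
\textit{Step 3: an upper bound.} Take $t<1$ close to $1$, depending on $n$, with $|G|<t$ on $\sigma_n$. Choose it so that the level set $|G|=t$ in $\overline{\Delta_n}$ is non-singular, avoids the zeros of $g$, and meets $I_n$ and $I_{n_0}$ transversally. Let $O$ be the component of $\{z\in\Delta_n:|G|<t\}$ adjoining $\sigma_n$. Its closure lies in $H$, and its boundary consists of finitely many piecewise analytic Jordan curves. The total turning of the tangent on $\partial O$ is at most $2\pi$, and the singularities of $\Theta$ have negative index. Hence
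\begin{equation}\label{small}
\int_{\partial O}d\arg(\Theta\,dz)\leq2\pi.
\end{equation}

By (B) and analyticity, if $t$ is close enough to $1$ then $|G|=t$ at no more than $C$ points of $I_n\cup I_{n_0}$, with $C$ independent of $n$. So $\partial O$ consists of $\sigma_n$, at most $C$ subsegments of $I_n\cup I_{n_0}$, at most $C$ arcs of the level set, and some closed level curves. The subsegments contribute $O(1)$ to (\ref{small}), by (C), as do the corners between these pieces.

On the level arcs and curves $\arg G$ increases, and (\ref{Theta}) gives
$$\Theta\,dz=\frac{i\,(1-|Z|^2)\,d\arg G}{\Pi},\qquad\Pi=(1-Z/G)(1-\overline ZG).$$
If $t$ is close enough to $1$, then $\Pi$ takes no value in $(-\infty,0]$ on the level set. Otherwise, points at which it does would accumulate as $t\to1$ at some $z^*\in\overline{\Delta_n}$ with $|G(z^*)|=1$. Since $\Pi(z^*)=|1-Z(z^*)/G(z^*)|^2$, this forces $G(z^*)=Z(z^*)$. Thus $z^*$ is a real zero of $g$, of multiplicity $l$ say. By (\ref{Gid}),
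$$\frac{1-|G|}{1-|Z|}\to\frac{G'(z^*)}{Z'(z^*)}=1-\frac1l\qquad\hbox{as $z\to z^*$ in $H$.}$$
So $|Z|<|G|<1$ at the points in question. Both factors of $\Pi$ then have positive real part, a contradiction.

It follows that each level arc contributes at least $-2\pi$ to (\ref{small}), and each closed level curve contributes $0$. The integral in (\ref{big}) is therefore bounded above independently of $n$. This contradiction proves Theorem \ref{thm1}. \eop

\section{Proof of Theorem \ref{thm2}}

Assume that $L$ is separated at $+\infty$, and put $\mu=-a_{k-1}/k$. By hypothesis $q_j-\mu=(c_j+o(1))z^s$, with $s>-1$ and the $c_j$ real and distinct. Their set is invariant under multiplication by $e^{2\pi is}$, so $2s$ is an integer. Moreover,
$$e^{-\int\mu}Le^{\int\mu}=\sum_{j=0}^k(\beta_j+o(1))z^{(k-j)s}D^j,\qquad P_0(X)=\sum_{j=0}^k\beta_jX^j=\prod_{j=1}^k(X-c_j).$$

Fix $K>\max|c_j|$. If $s$ is an integer, let $\mathrm c=\cos$ and $Y(z)=\cos(\varepsilon\sqrt z)$. Otherwise let $\mathrm c=\sin$ and $Y(z)=\sin(\varepsilon\sqrt z)/\sqrt z$. Here $\varepsilon>0$ is small, and is chosen so that $Y\neq0$ at the poles of $\mu$. Let $R_1$ be the sum of $Kz^{\lceil s\rceil}$ and the principal parts of $-\mu/Y$ at those poles. Then $\mu+R_1Y$ is real, entire and transcendental. Hence
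$$f(z)=\exp\int_0^z(\mu+R_1Y)$$
is a zero-free real entire function of infinite order.

Put $z=t^2$, so that $D=(2t)^{-1}d/dt$ and $R_1Y=Kt^{2s}(1+O(t^{-2}))\,\mathrm c(\varepsilon t)$. As $t\to\infty$,
\begin{equation}\label{trig}
t^{-2ks}\frac{L[f]}f(t^2)=\mathcal P(\varepsilon t)+o\big(e^{k\varepsilon|\Im t|}\big),\qquad \mathcal P(\tau)=P_0\Big(b\frac d{d\tau}+K\mathrm c(\tau)\Big)[1],
\end{equation}
where $b=\varepsilon/2$ if $s=-1/2$, and $b=0$ otherwise.

The function $\mathcal P$ is a real trigonometric polynomial of degree $k$. For $b=0$ it equals $\prod_j(K\mathrm c(\tau)-c_j)$, and all its $2k$ zeros in a period strip are real and simple. The same is therefore true for small $b$. Outside small discs of fixed radius about these zeros, $|\mathcal P(\tau)|\geq c\,e^{k|\Im\tau|}$ with $c>0$. By (\ref{trig}) and Rouch\'e's theorem, every large zero of $L[f](t^2)$ has $\varepsilon t$ in one of the discs, and each distant disc accounts for exactly one zero. By symmetry that zero is real. Thus all large zeros of $L[f]$ are positive. \eop

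\end{document}
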